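\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr B}
\newcommand{\He}{\mathscr H}
\newcommand{\U}{\mathbf U}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\n}{\mathfrak n}
\newcommand{\tb}{\mathfrak t}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Decomposition numbers of quantized walled Brauer algebras]{A short proof of the decomposition number formulas for quantized walled Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rui and Song expressed the decomposition numbers of quantized walled Brauer algebras, over any field, through those of Hecke algebras and through Weyl filtration multiplicities of tilting modules. We give short proofs of both formulas. The first comes from one explicit element of the algebra. The second comes from a count of inversions in mixed tensor space, which also proves the Schur--Weyl duality that is needed.
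\end{abstract}

\maketitle

\section{Introduction}

Kosuda and Murakami \cite{KM} described the centralizer of $\U_q(\mathfrak{gl}_n)$ on mixed tensor space by a $q$-analogue of the walled Brauer algebra. Leduc \cite{Le} defined a version $\B_{r,s}$ with two parameters $q$ and $\rho$, and Enyang \cite{En} showed that it is cellular. It therefore has cell modules $C(f,\lambda)$, and its simple modules $D^{f,\lambda}$ were classified in \cite{RS1}.

The main result of Rui and Song \cite{RS2} consists of two formulas, valid over an arbitrary field. If $\rho^2\ne q^{2a}$ for all integers $a$ with $|a|\le r+s-2$, then
\begin{equation}\label{A}
[C(f,\lambda):D^{\ell,\mu}]=\delta_{f,\ell}\,[C(0,\lambda):D^{0,\mu}],
\end{equation}
where the right side is a decomposition number of a product of two Hecke algebras \cite[Theorem~3.2]{RS2}. If $\rho=q^n$ with $n\ge r+s$, then
\begin{equation}\label{B}
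[C(\ell,\mu'):D^{f,\lambda'}]=(T(\tilde\lambda):\Delta(\tilde\mu)),
\end{equation}
where the right side is the multiplicity of a Weyl module in an indecomposable tilting module for quantum $\mathfrak{gl}_n$ \cite[Theorem~5.12]{RS2}. The purpose of this paper is to give simpler proofs of \eqref{A} and \eqref{B} under the same hypotheses.

The original proof of \eqref{A} is an induction using the branching rule for cell modules and the modular branching rule for Hecke algebras. We use instead one element $z$, which kills the cell modules with $f>0$ and is invertible on those with $f=0$. It is built from Jucys--Murphy elements of the kind studied in \cite{JK,Br}. Products of the same shape occur in the Morita equivalences of Dipper and Mathas \cite{DM}.

The original proof of \eqref{B} uses the double centralizer theorem of Dipper, Doty and Stoll \cite{DDS1,DDS2}, the generic multiplicities of \cite{KM}, the quasi-heredity of rational $q$-Schur algebras, and a contravariant form obtained from an embedding into ordinary tensor space. We use none of these. Our inputs are the cellular basis, the formulas for the action on mixed tensor space, and the basic properties of tilting modules. The point is that a cellular basis element acts with rank one on the weight space attached to its label, while elements with higher labels act there as zero. A single linear independence statement then identifies the cell modules and proves Schur--Weyl duality at the same time.

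Several ingredients are borrowed. The singular vectors we use are those of \cite{RS2}, and our proof of their independence is modelled on the standard basis theorem for Specht modules \cite{DJ}. The passage from primitive idempotents to tilting modules is well known; see Donkin and Tange \cite{DT}, and Tange \cite{Ta} for walled Brauer algebras at $q=1$. Andersen, Stroppel and Tubbenhauer \cite{AST} give the endomorphism algebra of any tilting module $T$ a cellular structure with cell modules $\Hom(\Delta(\nu),T)$. To deduce \eqref{B} from their result one still needs Schur--Weyl duality and an identification of these modules with the $C(f,\lambda)$, which is what Section~4 provides. For $q=1$, see also the cell filtrations of Stoll and Werth \cite{SW}.

Section~2 collects the facts about $\B_{r,s}$ that we quote. Section~3 proves \eqref{A}. Section~4, which is independent of Section~3, determines the singular vectors of mixed tensor space. Section~5 proves \eqref{B} and ends with the passage to $q$-Schur algebras and a supplement on $q$ of infinite order.

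\section{The quantized walled Brauer algebra}

Let $\kappa$ be a field and let $q,\rho\in\kappa^\times$ with $\xi:=q-q^{-1}\neq0$. Put $\delta=(\rho-\rho^{-1})/\xi$, and let $e\le\infty$ be the order of $q^2$. The Hecke algebra $\He_r$ of $\Sy_r$ has generators $g_i$ satisfying the braid relations and $g_i^2=\xi g_i+1$. We write $g_j^*$ for the generators of $\He_s$. The algebra $\B=\B_{r,s}$ is generated by $\He_r\otimes\He_s$ and an element $e_1$, which commutes with $g_i$ and $g_j^*$ for $i,j\ge2$ and satisfies
\begin{gather}
e_1^2=\delta e_1,\qquad e_1g_1e_1=\rho e_1=e_1g_1^*e_1,\label{rel1}\\
(g_1-g_1^*)\,e_1g_1^{-1}g_1^*e_1=0=e_1g_1^{-1}g_1^*e_1\,(g_1-g_1^*).\label{rel2}
\end{gather}
If $rs=0$ we set $\B_{r,s}=\He_r\otimes\He_s$. Let $\sigma$ be the anti-involution fixing the generators. Put
\[
e_{k+1}=g_k^{-1}g_k^*\,e_k\,g_k(g_k^*)^{-1},\qquad e^f=e_1e_2\cdots e_f,\qquad e^0=1.
\]
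The $e_k$ commute with each other, and $e_k$ commutes with $g_i$ and $g_j^*$ for $i,j>k$ \cite[\S2]{RS1}. Permutations act on the right, $l(w)$ is the length of $w$, and $g_w=g_{w_1}g^*_{w_2}$ for $w=(w_1,w_2)\in\Sy_r\times\Sy_s$. All $\B$-modules are right modules.

Let $\Lambda_{r,s}$ be the set of pairs $(f,\lambda)$, where $0\le f\le\min\{r,s\}$ and $\lambda=(\lambda^{(1)},\lambda^{(2)})$ is a pair of partitions of $r-f$ and $s-f$. Write $(f,\lambda)\unrhd(\ell,\mu)$ if $f>\ell$, or if $f=\ell$ and $\lambda^{(k)}$ dominates $\mu^{(k)}$ for $k=1,2$. Conjugating both components of $\lambda$ gives $\lambda'$. Since $\lambda$ determines $f$, we often omit $f$ from the notation.

Let $\tb^{(k)}$ be the tableau of shape $\lambda^{(k)}$ filled with $f+1,f+2,\dots$ row by row. Let $\Sy_\lambda\subseteq\Sy_r\times\Sy_s$ be the row stabilizer of $(\tb^{(1)},\tb^{(2)})$, and put
\[
\n_\lambda=\sum_{w\in\Sy_\lambda}(-q)^{-l(w)}g_w,\qquad x_\lambda=e^f\n_\lambda=\n_\lambda e^f .
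\]
Let $I(\lambda)$ be the set of $w=(w_1,w_2)\in\Sy_r\times\Sy_s$ such that $1w_1<\dots<fw_1$ and the tableaux $\tb^{(1)}w_1$ and $\tb^{(2)}w_2$ increase along rows and down columns. In the notation of \cite{RS1}, these are the products $d(\tb)d$ with $\tb$ standard and $d\in\mathscr D^f_{r,s}$.

\begin{Theorem}[{\cite{En}, \cite[Theorem~3.7]{RS1}}]\label{cell}
The elements $\sigma(g_y)x_\lambda g_w$, with $(f,\lambda)\in\Lambda_{r,s}$ and $y,w\in I(\lambda)$, form a cellular basis of $\B$ with anti-involution $\sigma$. Their number is $(r+s)!$.
\end{Theorem}

Let $\B^{\rhd\lambda}$ be the ideal spanned by the basis elements with labels strictly above $(f,\lambda)$. The cell module $C(f,\lambda)$ is $(x_\lambda\B+\B^{\rhd\lambda})/\B^{\rhd\lambda}$, and the images of the $x_\lambda g_w$, $w\in I(\lambda)$, are a basis of it. Let $D^{f,\lambda}$ be its quotient by the radical of the cellular form. By \cite{GL}, the nonzero $D^{f,\lambda}$ are the distinct simple modules, and they are absolutely simple. If $D^{f,\lambda}\neq0$, then it is the head of $C(f,\lambda)$, and
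\begin{equation}\label{tri}
[C(f,\lambda):D^{f,\lambda}]=1,\qquad [C(\ell,\mu):D^{f,\lambda}]\ne0\ \Longrightarrow\ (\ell,\mu)\unrhd(f,\lambda).
\end{equation}
By \cite[Theorem~5.3]{RS1}, $D^{f,\lambda}\ne0$ exactly when both components of $\lambda$ are $e$-restricted, except that $D^{f,\lambda}=0$ when $\delta=0$ and $f=r=s$. Finally, if $\delta\neq0$, then by \cite[Lemmas~4.1 and~4.3]{RS1}
\begin{equation}\label{trunc}
e_1\B_{r,s}e_1\cong\B_{r-1,s-1},\qquad C(f,\lambda)e_1\cong C(f-1,\lambda)\quad(f\ge1).
\end{equation}

\section{Decomposition numbers when $\rho^2\notin q^{2\mathbb Z}$}

We shall use the following identity, which is checked by expanding:
\begin{equation}\label{obs}
g\,(a+gag)=(a+gag)\,g\qquad\text{for all $a$, if } g^2=\xi g+1 .
\end{equation}
Write $g^*_{k,j}=g_k^*g_{k+1}^*\cdots g_{j-1}^*$ for $k\le j$, and define
\[
E=\sum_{j=1}^s\sigma(g^*_{1,j})\,e_1\,g^*_{1,j},\qquad L_1=1+\rho\xi E,\qquad L_{i+1}=g_i^{-1}L_ig_i^{-1}.
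\]
Also let $Y=g^*_{1,s}\,\sigma(g^*_{1,s})$. The quadratic relation gives $Y=1+\xi\sum_{j=2}^s g^*_{(1\,j)}$, where $(1\,j)$ denotes a transposition.

\begin{Lemma}\label{JM}
\begin{enumerate}
\item[(a)] Each $L_i$ commutes with $\He_s$.
\item[(b)] $e_1L_1=\rho^2e_1Y$.
\item[(c)] $L_1,\dots,L_r$ commute, and symmetric polynomials in them commute with $\He_r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By the braid relations, $g_k^*$ commutes with the $j$th summand of $E$ if $j\ne k,k+1$. By \eqref{obs} it commutes with the sum of the other two.

(b) By \eqref{rel1}, $e_1$ times the $j$th summand of $E$ is $\delta e_1$ for $j=1$ and $\rho e_1g^*_{(1\,j)}$ for $j>1$. Now use $1+\rho\xi\delta=\rho^2$.

(c) Assume $r\ge2$, and put $g=g_1$ and $P=e_1g^{-1}g_1^*e_1g_1^*$, the latter when $s\ge2$. By \eqref{rel2}, $g_1^*Pg_1^*=gPg$. Since $e_1g^{-1}e_1=\rho^{-1}e_1$ and $E$ commutes with $\He_s$,
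\[
Eg^{-1}E=\sum_{j=1}^s\sigma(g^*_{1,j})\,e_1g^{-1}E\,g^*_{1,j}=\rho^{-1}E+Q,\qquad
Q=\sum_{j=1}^s\sum_{k=2}^s\sigma(g^*_{2,k}g^*_{1,j})\,P\,g^*_{2,k}g^*_{1,j}.
\]
The products $g^*_{2,k}g^*_{1,j}$ are the $g^*_d$ with $d$ increasing on $\{3,\dots,s\}$. They fall into pairs $g_d^*$, $g_1^*g_d^*$ with $1d<2d$. So $Q$ is a sum of terms $\sigma(g_d^*)(P+gPg)g_d^*$. By \eqref{obs}, $g$ commutes with $Q$, and hence with
\[
L_1g^{-1}L_1=g^{-1}+\rho\xi\,g^{-1}(E+gEg)+\rho^2\xi^2Q .
\]
Thus $L_1g^{-1}L_1g^{-1}=g^{-1}L_1g^{-1}L_1$. Also $L_1$ commutes with $g_i$ for $i\ge2$. These are the affine Hecke relations for $L_1,g_1^{-1},\dots,g_{r-1}^{-1}$, and (c) is their standard consequence \cite[Lemma~3.3]{AK}.
\end{proof}

\begin{Theorem}\label{mainA}
Suppose $\rho^2\ne q^{2a}$ for all integers $a$ with $|a|\le r+s-2$. Let $(f,\lambda),(\ell,\mu)\in\Lambda_{r,s}$ with $\mu$ $e$-restricted. Then $[C(f,\lambda):D^{\ell,\mu}]$ is zero if $f\ne\ell$. If $f=\ell$, it equals the decomposition number $[C(0,\lambda):D^{0,\mu}]$ of $\He_{r-f}\otimes\He_{s-f}$.
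\end{Theorem}

\begin{proof}
The hypothesis gives $\delta\neq0$, and by \eqref{tri} we may assume $f\ge\ell$. Suppose $\ell\ge1$. The exact functor $N\mapsto Ne_1$ sends simple modules to simple modules or zero, and it preserves the multiplicity of any simple module that it does not kill \cite[\S6.2]{Gr}. It does not kill $D^{\ell,\mu}$, because this module is generated by the image of $x_\mu$ and $x_\mu e_1=\delta x_\mu$. By \eqref{trunc}, $D^{\ell,\mu}e_1$ is a simple quotient of $C(\ell-1,\mu)$, so it is $D^{\ell-1,\mu}$. We may therefore lower $r,s,f,\ell$ by one, keeping the hypothesis. This reduces us to $\ell=0$.

If $f=0$ there is nothing more to prove, since $\B/\B e_1\B=\He_r\otimes\He_s$. Let $f\ge1$. Let $p$ be the minimal polynomial of $\rho^2Y$, and put
\[
z=p(L_1)\,p(L_2)\cdots p(L_r).
\]
By Lemma~\ref{JM}, $z$ commutes with every $g_w$, and $e_1p(L_1)=e_1p(\rho^2Y)=0$. As $x_\lambda\in\B e_1$, we get $x_\lambda g_wz=x_\lambda zg_w=0$. So $z$ kills $C(f,\lambda)$.

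On $D^{0,\mu}$ the element $e_1$ acts as zero, so $L_i$ acts as the inverse of the Murphy element $g_{i-1}\cdots g_1g_1\cdots g_{i-1}$. The eigenvalues of this element have the form $q^{2b}$ with $|b|<i$ \cite[Theorem~3.32]{Ma}. The automorphism $g_j^*\mapsto g^*_{s-j}$ turns $Y$ into a Murphy element of $\He_s$, so the roots of $p$ have the form $\rho^2q^{2c}$ with $|c|<s$. By hypothesis, no eigenvalue of any $L_i$ on $D^{0,\mu}$ is a root of $p$. Hence $z$ is invertible on $D^{0,\mu}$, which cannot be a composition factor of $C(f,\lambda)$.
\end{proof}

The blocks of a cellular algebra are determined by its decomposition matrix \cite{GL}. So, under the same hypothesis, $C(f,\lambda)$ and $C(\ell,\mu)$ lie in one block exactly when $f=\ell$ and $C(0,\lambda)$, $C(0,\mu)$ lie in one block of $\He_{r-f}\otimes\He_{s-f}$.

\section{Singular vectors in mixed tensor space}

In this section $\rho=q^n$ with $n\ge r+s$. Let $\U$ be the divided power form of quantum $\mathfrak{gl}_n$ over $\kappa$, as in \cite[\S1]{DDS1}, with the parameter there specialized to $q^{-1}$. We consider finite-dimensional $\U$-modules of type~1, graded by weights in $\mathbb Z^n$. Weights are ordered by dominance, written $\le$. Let $V$ be the natural module and let $M=V^{\otimes r}\otimes(V^*)^{\otimes s}$. We use the following standard facts; see \cite{APW,Do}, or \cite[\S2]{AST} for a summary.

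\begin{enumerate}
\item[(T1)] For dominant $\nu$, $\Hom_\U(\Delta(\nu),N)$ is the space of singular vectors of weight $\nu$ in $N$, that is, of vectors of weight $\nu$ killed by all divided powers of the raising operators.
\item[(T2)] $M$ and its direct summands are tilting modules. The indecomposable tilting modules are the $T(\eta)$ with $\eta$ dominant. We have $(T(\eta):\Delta(\eta))=1$, and $(T(\eta):\Delta(\nu))\ne0$ implies $\nu\le\eta$.
\item[(T3)] If $T$ is tilting, then $(T:\Delta(\nu))=\dim\Hom_\U(\Delta(\nu),T)$, and this is the coefficient of the Weyl character of $\nu$ in the character of $T$. Moreover $\dim\End_\U(T)=\sum_\nu(T:\Delta(\nu))^2$.
\end{enumerate}

For words $\bi=i_1\cdots i_r$ and $\bj=j_1\cdots j_s$ in the letters $1,\dots,n$, put
\[
v_{\bi|\bj}=v_{i_r}\otimes\cdots\otimes v_{i_1}\otimes v^*_{j_1}\otimes\cdots\otimes v^*_{j_s}.
\]
These vectors are a basis of $M$. Permutations act on words by moving the letter in position $a$ to position $aw$. Let $\one_X$ be $1$ if the statement $X$ holds and $0$ otherwise. By \cite[\S1]{DDS1}, $\B$ acts on $M$, preserving weights and commuting with $\U$, by
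\begin{align}
v_{\bi|\bj}\,g_k&=q^{\one_{i_k=i_{k+1}}}\,v_{\bi s_k|\bj}+\xi\,\one_{i_k<i_{k+1}}\,v_{\bi|\bj},\notag\\
v_{\bi|\bj}\,g^*_k&=q^{\one_{j_k=j_{k+1}}}\,v_{\bi|\bj s_k}+\xi\,\one_{j_k<j_{k+1}}\,v_{\bi|\bj},\label{act}\\
v_{\bi|\bj}\,e_1&=\one_{i_1=j_1}\,q^{n+1-2i_1}\sum_{c=1}^n v_{c\,i_2\cdots i_r|c\,j_2\cdots j_s}.\notag
\end{align}
(Note that the positions of $\bi$ are numbered from the right of the tensor product.) Let $\theta_k$ be the operator given by the formula for $e_1$ with position $k$ in place of position~$1$.

\begin{Lemma}\label{cups}
The element $e^f$ acts on $M$ as $\theta_1\theta_2\cdots\theta_f$.
\end{Lemma}

\begin{proof}
By \eqref{rel2}, $e^2=e_1g_1^{-1}g_1^*e_1$. Displaying only the first two letters of each word, \eqref{act} gives
\begin{multline*}
\sum_c v_{ca|cb}\,g_1^{-1}g_1^*e_1=\one_{a=b}\,q^{n+1-2a}\sum_{c,d}v_{cd|cd}\\
+\one_{a<b}\,\xi\Big(q^{n-2a}-q^{n+2-2b}-\xi\sum_{a<c<b}q^{n+1-2c}\Big)\sum_c v_{ca|cb}.
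\end{multline*}
The bracket telescopes to zero, so $e^2$ acts as $\theta_1\theta_2$. Suppose that $e_k$ agrees with $\theta_k$ on $Me^{k-1}$. This subspace is stable under $e_k$, $g_k$ and $g_k^*$. So on it $e_ke_{k+1}$ acts as $\theta_kg_k^{-1}g_k^*\theta_kg_k(g_k^*)^{-1}$, which is $\theta_k\theta_{k+1}$ by the case $k=1$ moved to positions $k,k+1$. Hence $e_{k+1}$ agrees with $\theta_{k+1}$ on $Me^k$.
\end{proof}

For $(f,\lambda)\in\Lambda_{r,s}$ define dominant weights
\[
\tilde\lambda=(\lambda^{(1)}_1,\lambda^{(1)}_2,\dots,0,\dots,0,\dots,-\lambda^{(2)}_2,-\lambda^{(2)}_1)\in\mathbb Z^n,\qquad \nu_\lambda=\widetilde{\lambda'} .
\]
Then
\begin{equation}\label{order}
\nu_\lambda\le\nu_\mu\ \Longrightarrow\ (f,\lambda)\unrhd(\ell,\mu).
\end{equation}
Indeed, the largest partial sums of the two weights are $r-f$ and $r-\ell$, so $f\ge\ell$. If $f=\ell$, comparing partial sums from each end shows that each component of $\mu'$ dominates the corresponding component of $\lambda'$. In particular the weights $\nu_\lambda$ are distinct.

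A \emph{row} of $\bi$ (or $\bj$) will mean the subword in the positions given by a row of $\tb^{(1)}$ (or $\tb^{(2)}$). Call $(\bi,\bj)$ \emph{admissible} if the two words agree in their first $f$ letters, each row of $\bi$ of length $k$ is an arrangement of $1,\dots,k$, and each row of $\bj$ of length $k$ is an arrangement of $n-k+1,\dots,n$.

\begin{Lemma}\label{top}
All weights of $Mx_\lambda$ are $\le\nu_\lambda$. Its $\nu_\lambda$-weight space is spanned by one singular vector $u_\lambda$, in which $v_{\bi|\bj}$ has nonzero coefficient exactly when $(\bi,\bj)$ is admissible.
\end{Lemma}

\begin{proof}
Let $g$ be a generator corresponding to two adjacent positions in a row. Then $g\n_\lambda=-q^{-1}\n_\lambda$, and $1-q^{-1}g$ is a left factor of $\n_\lambda$. By \eqref{act}, rearranging a row therefore changes $v_{\bi|\bj}\n_\lambda$ only by a nonzero scalar, and $v_{\bi|\bj}\n_\lambda=0$ if some row has a repeated letter. If all rows are strictly decreasing, then $v_{\bi|\bj}\n_\lambda=\sum_{w\in\Sy_\lambda}(-q)^{-l(w)}v_{(\bi|\bj)w}$.

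Together with Lemma~\ref{cups}, this shows that $Mx_\lambda$ has a basis indexed by the choices of a set of distinct letters for each row. The basis vector involves all arrangements of these rows and all common prefixes of length $f$. The prefix contributes nothing to its weight. So there is a unique highest weight, reached only by choosing the smallest letters in each row of $\bi$ and the largest in each row of $\bj$. That weight is $\nu_\lambda$. The vector is singular because $Mx_\lambda$ is a $\U$-submodule.
\end{proof}

\begin{Lemma}\label{indep}
The vectors $u_\lambda g_w$, $w\in I(\lambda)$, are linearly independent.
\end{Lemma}

\begin{proof}
Put $m=\lambda^{(1)}_1$, and note that $m+f\le n-\lambda^{(2)}_1$. Let $(\bi^0,\bj^0)$ be the admissible pair with prefix $m+1,\dots,m+f$ in which the rows of $\bi^0$ increase and the rows of $\bj^0$ decrease. Thus the positions in column $c$ of $\tb^{(1)}$ carry the letter $c$, and those in column $c$ of $\tb^{(2)}$ carry $n+1-c$. Let $\bar u$ be the part of $u_\lambda$ supported on rearrangements of $\bi^0$ and of $\bj^0$. Taking this part commutes with $\He_r\otimes\He_s$, so it suffices to treat the vectors $\bar ug_w$. Define
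\[
h(\bi,\bj)=2\,\#\{a<b: i_a>i_b\}+\#\{a<b: j_a<j_b\},\qquad h_0=h(\bi^0,\bj^0).
\]

The terms of $\bar u$ arise from $(\bi^0,\bj^0)$ by rearranging the rows and applying one permutation $\pi$ to both prefixes. Rearranging a row raises $h$, and $\pi$ raises $h$ by $2l(\pi)-l(\pi)$. So $v_{\bi^0|\bj^0}$ is the only term of $\bar u$ with $h\le h_0$.

Let $w\in I(\lambda)$. If $a<b$ and $aw_1>bw_1$, then either $a\le f<b$, or $a$ lies in a later column of $\tb^{(1)}$ than $b$. In both cases $i^0_a>i^0_b$. Likewise $a<b$ and $aw_2>bw_2$ imply $j^0_a<j^0_b$; here the extra case $a<b\le f$ is covered because the prefix increases. So every pair of positions reversed by $w$ is one counted by $h_0$, and
\[
h(\bi^0w_1,\bj^0w_2)=h_0-2l(w_1)-l(w_2).
\]
By \eqref{act}, each generator sends a basis vector to a nonzero multiple of the swapped vector plus a multiple of itself. A swap lowers $h$ by at most $2$ for $g_k$, and by at most $1$ for $g_k^*$. Expanding $g_w$ along a reduced word, the value $h_0-2l(w_1)-l(w_2)$ can only be reached by starting from $v_{\bi^0|\bj^0}$ and swapping at every step. Hence
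\[
\bar ug_w=(\text{nonzero scalar})\,v_{\bi^0w_1|\bj^0w_2}+(\text{terms with larger }h).
\]
These leading terms are distinct. Indeed, the letter $m+k$ marks the positions $kw_1$ and $kw_2$ for $k\le f$, and the other letters mark the columns of $\tb^{(1)}w_1$ and $\tb^{(2)}w_2$, which are increasing. The lemma follows.
\end{proof}

\begin{Theorem}\label{sing}
\begin{enumerate}
\item[(a)] $C(f,\lambda)\cong\Hom_\U(\Delta(\nu_\lambda),M)$ as $\B$-modules, for every $(f,\lambda)\in\Lambda_{r,s}$. The $\Delta(\nu_\lambda)$ are the only Weyl factors of $M$.
\item[(b)] The action of $\B$ on $M$ identifies $\B^{\mathrm{op}}$ with $\End_\U(M)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\nu=\nu_\lambda$ and $u=u_\lambda$. By Lemma~\ref{top} and \eqref{order},
\begin{equation}\label{vanish}
M_\nu\,x_\lambda=\kappa u,\qquad M_\nu\,x_\mu=0\ \text{ unless }(\ell,\mu)\unlhd(f,\lambda).
\end{equation}
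In particular $M_\nu\B^{\rhd\lambda}=0$. Choose $v\in M_\nu$ with $vx_\lambda=u$. Then $b\mapsto vb$ induces a $\B$-homomorphism $C(f,\lambda)\to M_\nu$ sending $x_\lambda g_w$ to $ug_w$. Its image consists of singular vectors, and it is injective by Lemma~\ref{indep}. So $|I(\lambda)|\le(M:\Delta(\nu_\lambda))$ by (T1) and (T3), and
\[
(r+s)!=\sum_{(f,\lambda)}|I(\lambda)|^2\le\sum_{\eta}(M:\Delta(\eta))^2=\dim\End_\U(M).
\]
By (T3) the last number depends only on the character of $M$, so we may compute it for $GL_n(\mathbb C)$. There $\End(V^{\otimes r}\otimes(V^*)^{\otimes s})\cong\End(V^{\otimes(r+s)})$ as modules, and the invariants have dimension $(r+s)!$ by classical Schur--Weyl duality. So equality holds throughout, which proves (a).

For (b) it remains to show that $\B$ acts faithfully. Give $M$ the bilinear form for which the $v_{\bi|\bj}$ are orthogonal and $\langle v_{\bi|\bj},v_{\bi|\bj}\rangle=q^{-2(j_1+\dots+j_s)}$. It is nondegenerate on each weight space. By \eqref{act} the generators of $\B$ are self-adjoint, so $\sigma(b)$ is the adjoint of $b$. Thus $x_\lambda=\sigma(x_\lambda)$ is a self-adjoint operator on $M_\nu$ with image $\kappa u$. It must be $v\mapsto c\langle v,u\rangle u$ for some $c\neq0$. Therefore
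\[
v\cdot\sigma(g_y)x_\lambda g_w=c\,\langle v,ug_y\rangle\,ug_w\qquad(v\in M_\nu,\ y,w\in I(\lambda)).
\]
By Lemma~\ref{indep}, these operators on $M_\nu$ are linearly independent. Given $0\ne b\in\B$, take $(f,\lambda)$ minimal among the labels occurring in its expansion in the cellular basis. By \eqref{vanish}, the terms with other labels kill $M_\nu$. So $b$ acts nontrivially on $M_\nu$.
\end{proof}

\section{Decomposition numbers when $\rho^2\in q^{2\mathbb Z}$}

\begin{Theorem}\label{mainB}
Let $\rho=q^n$ with $n\ge r+s$. Let $(f,\lambda'),(\ell,\mu')\in\Lambda_{r,s}$ with $D^{f,\lambda'}\ne0$. Then $T(\tilde\lambda)$ is a direct summand of $M$, and
\[
[C(\ell,\mu'):D^{f,\lambda'}]=(T(\tilde\lambda):\Delta(\tilde\mu)).
\]
\end{Theorem}

\begin{proof}
Let $\varepsilon\in\B$ be a primitive idempotent such that $\varepsilon\B$ is the projective cover of $D^{f,\lambda'}$. By Theorem~\ref{sing}(b), $T=M\varepsilon$ is an indecomposable summand of $M$. By Theorem~\ref{sing}(a) and (T3), for every $(\ell,\mu')$,
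\[
[C(\ell,\mu'):D^{f,\lambda'}]=\dim C(\ell,\mu')\varepsilon=\dim\Hom_\U(\Delta(\tilde\mu),M\varepsilon)=(T:\Delta(\tilde\mu)).
\]
It remains to identify $T$. By (T2) and Theorem~\ref{sing}(a), $T\cong T(\tilde\mu)$ for some $(\ell,\mu')$. For this label the displayed number is $1$, so $(\ell,\mu')\unrhd(f,\lambda')$ by \eqref{tri}. The display also gives $(T:\Delta(\tilde\lambda))=1$, so $\tilde\lambda\le\tilde\mu$. By \eqref{order}, $(f,\lambda')\unrhd(\ell,\mu')$. Hence $\mu=\lambda$.
\end{proof}

The condition $D^{f,\lambda'}\neq0$ says that $\lambda$ is $e$-regular, leaving out the single label with $\delta=0$ and $f=r=s$, which carries no simple module. The rational $q$-Schur algebra is the image of $\U$ in $\End_\kappa(M)$ \cite{DDS1}, so the summands $T(\tilde\lambda)$ of $M$ are the partial tilting modules appearing in \cite{RS2}.

Theorems~\ref{mainA} and~\ref{mainB} cover every $\rho$ when $e<\infty$. Indeed, if $\rho^2\in q^{2\mathbb Z}$, then $\rho=\pm q^n$ for some $n\ge r+s$. The substitution $e_1\mapsto-e_1$ changes the sign of $\rho$ and preserves the cellular basis up to signs.

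One passes to ordinary $q$-Schur algebras as in \cite{RS2}. Let $\alpha$ and $\beta$ be obtained by adding $s$ to each entry of $\tilde\lambda$ and $\tilde\mu$. They are partitions of $N=r+(n-1)s$. Tensoring with a power of the determinant and applying Donkin's formula \cite[4.2(14)]{Do} gives
\[
[C(\ell,\mu'):D^{f,\lambda'}]=(T(\alpha):\Delta(\beta))=[\Delta(\beta'):L(\alpha')],
\]
where the last number is taken for the $q$-Schur algebra $S(N,N)$. Over $\mathbb C$, these numbers and those in Theorem~\ref{mainA} are computed by Kazhdan--Lusztig theory \cite{VV,Ar}.

Finally, the case $e=\infty$ reduces to finite $e$ by the usual specialization argument; compare \cite[5.2]{DT}.

\begin{Prop}\label{inf}
Let $e=\infty$ and $\rho=\pm q^a$ with $a\in\mathbb Z$. The decomposition matrix of $\B$ equals that of the algebra with parameters $\bar q$ and $\pm\bar q^{\,a}$ over a field $\bar\kappa$ in the following cases:
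\begin{enumerate}
\item[(a)] for suitable finite fields $\bar\kappa$ and elements $\bar q$ of arbitrarily large order;
\item[(b)] if $q$ is transcendental over the prime field, for every $\bar\kappa$ of the same characteristic as $\kappa$ and every $\bar q$ of sufficiently large finite order.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $A\subseteq\kappa$ be the subring generated by $q^{\pm1}$ and $\xi^{-1}$. As the simple modules are absolutely simple, we may take $\kappa$ to be its field of fractions. Fix a basis of each simple module. In each cell module, choose a basis adapted to a composition series through the radical of the form, and inducing the fixed bases on the factors. Choose $0\ne c\in A$ such that these changes of basis, and the Gram matrices of the simple modules, are invertible over $A[c^{-1}]$. Under any homomorphism from $A[c^{-1}]$ to a field, each $D^{f,\lambda}$ then specializes to the module with the same label, and the composition series specialize to composition series.

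For (a), multiply $c$ by $\prod_{k\le K}(q^{k}-1)$ with $K$ large, and reduce the finitely generated ring $A[c^{-1}]$ modulo a maximal ideal. For (b), note that $c$ is a nonzero rational function of $q$, so it has only finitely many zeros.
\end{proof}

\begin{rem}
Part (b) is the comparison between $e=\infty$ and $e\gg0$ in \cite[Theorem~5.15]{RS2}, whose proof treats $q$ as an indeterminate. When $q$ is an algebraic number of infinite order, part (a) still reduces the problem to Theorem~\ref{mainB}, but in positive characteristic. We do not prove a comparison with complex roots of unity for such $q$; see \cite{Br} for an approach to these parameters through categorical actions. Theorems~\ref{mainA} and~\ref{mainB} do not depend on this supplement.
\end{rem}

\end{document}
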